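# Sharp decay of the mass for semilinear heat equations with absorption in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Sobajima proved that the harmonic mass of a solution of $u_t-\Delta u+u^p=0$ in an exterior domain tends to zero if and only if $p\le p_c=\min\{2,1+2/N\}$. We determine how fast the mass converges, for every $p>1$, every dimension and every initial datum in their class. For $p\ge p_c$ we obtain an asymptotic equivalent, and for $p<p_c$ a two-sided estimate. We also give a necessary and sufficient condition on the datum for a universal decay law, such as $4\pi/\log\log t$ when $N=p=2$. Finally, we extend the vanishing criterion to all nondecreasing, locally Lipschitz absorption terms.

## 1. Introduction and results

Let $\Omega=(0,\infty)$ if $N=1$. If $N\ge2$, let $\Omega\subset\mathbb R^N$ be a connected exterior domain with smooth compact boundary and $0\notin\overline\Omega$. Let $\phi$ be the positive harmonic function in $\Omega$ that vanishes on $\partial\Omega$ and is asymptotic to $x$, $\log|x|$ or $1$ at infinity, for $N=1$, $N=2$ or $N\ge3$ respectively. Functions on $\Omega$ are extended by zero, and $\|g\|_\phi=\int|g|\phi\,dx$. We consider
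$$u_t-\Delta u+u^p=0\ \text{ in }(0,\infty)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .\tag{1.1}$$
We call $u_0$ *admissible* if $0\le u_0\in L^\infty(\Omega)$ and $0<\|u_0\|_\phi<\infty$. Put
$$M(t)=\|u(t)\|_\phi,\qquad M_\infty=\lim_{t\to\infty}M(t),\qquad T(t)=\int_{|x|^2>t}u_0\phi\,dx .$$

### Known results

Fino and Sobajima [FS] proved that, for every admissible datum, $M_\infty=0$ if and only if $p\le p_c$. They also proved that $u$ is asymptotically free if $p>p_c$. They give no rate or profile when $p\le p_c$.

In $\mathbb R^N$ the dichotomy is due to Gmira and Véron [GV]. Finer asymptotics are known there under additional decay assumptions on the datum [GKS, KP, EK, EKM]. For rapidly decaying data, the profile is the very singular solution of [BPT] below the critical exponent, and a logarithmically corrected Gaussian at it [GKS]. Herraiz classified the behaviour for data $u_0\sim A|x|^{-\gamma}$ in $\mathbb R^N$ [H2], and studied the exterior problem for power-like data in [H1]. For the linear exterior problem see [U, DR, CGQ].

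### Notation

Put $d=\max\{N,2\}$, so that $p_c=1+2/d$. Put $\alpha=1/(p-1)$ and $t_0=e^2$. For $t\ge t_0$ define:

| | $h(t)$ | $D$ | $\psi(\xi)$ |
|---|---|---|---|
| $N=1$ | $\sqrt t$ | $(0,\infty)$ | $\xi$ |
| $N=2$ | $\frac12\log t$ | $\mathbb R^2$ | $1$ |
| $N\ge3$ | $1$ | $\mathbb R^N$ | $1$ |

With $G(t,x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, set
$$a(t)=t^{N/2}h(t),\qquad \Gamma=\psi\,G(1,\cdot),\qquad K(t,x)=\frac{\Gamma(x/\sqrt t)}{a(t)},\qquad \kappa=\int_D\Gamma^p\psi\,d\xi .$$
Then $\int_D\Gamma\psi=1$. For $p=p_c$ we have $\kappa=1/(2\pi)$ if $N=1$, and $\kappa=(4\pi)^{-1}p^{-N/2}$ if $N\ge2$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ lies between two positive constants.

### Results

**Theorem 1 (the rate for every datum).** *Let $u_0$ be admissible.*

**(a)** *If $1<p<p_c$, then for large $t$*
$$M(t)\asymp\sum_Q\min\Big\{\int_Qu_0\phi,\ t^{-\alpha}\int_Q\phi\Big\},$$
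*where $Q$ runs over the cubes $\sqrt t\,(j+[0,1)^N)$, $j\in\mathbb Z^N$. The constants depend only on $\Omega$, $p$ and $\|u_0\|_\infty$.*

**(b)** *If $N\le2$ and $p=p_c=2$, then $M(t)\sim y(t)$, where*
$$y'=-\frac{\kappa}{a(t)}\big(y-T(t)\big)_+^2,\qquad y(t_0)=M(0).$$

**(c)** *If $N\ge3$ and $p=p_c$, then $M(t)\sim\Lambda(t)$, where*
$$\Lambda(t)^{1-p}=\min\Big\{E_t(\theta):\ \theta\ge0,\ \int\theta u_0=1\Big\},\qquad E_t(\theta)=\int\theta^pu_0+(p-1)\int_0^t\|e^{s\Delta}(\theta u_0)\|_{L^p(\mathbb R^N)}^p\,ds .$$
*Here $\theta=\theta(x)$ and $e^{s\Delta}$ is the heat semigroup of $\mathbb R^N$, so $\Lambda$ does not involve the obstacle.*

**(d)** *If $p>p_c$, then $M(t)-M_\infty\sim\kappa M_\infty^p\int_t^\infty a(s)^{1-p}\,ds$.*

For $p<p_c$, let $F$ be the unique solution of
$$\Delta F+\tfrac12\xi\cdot\nabla F+\alpha F=F^p\ \text{ in }D,\qquad 0<F=O(e^{-|\xi|^2/6}),\qquad F(0)=0\text{ if }N=1.\tag{1.2}$$
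For $N\ge2$ this is the profile of [BPT]. Section 6 includes a proof of existence and uniqueness. Define
$$\rho(t)=\begin{cases}t^{-\alpha}a(t)\int_DF\psi,&p<p_c,\\[2pt] 2\pi/\log t,&p=p_c,\ N=1,\\[2pt] 4\pi/\log\log t,&p=p_c,\ N=2,\\[2pt] \big(2\pi N(1+\frac2N)^{N/2}/\log t\big)^{N/2},&p=p_c,\ N\ge3.\end{cases}$$
Put $U(t,x)=t^{-\alpha}F(x/\sqrt t)$ if $p<p_c$, and $U(t,x)=\rho(t)K(t,x)$ if $p=p_c$.

**Theorem 2 (the universal law and its exact range).** *Let $1<p\le p_c$. For every admissible datum, $\liminf_{t\to\infty}M(t)/\rho(t)\ge1$. The following are equivalent:*

- (i) $T(t)=o(\rho(t))$;
- (ii) $M(t)\sim\rho(t)$;
- (iii) $\|u(t)-U(t)\|_\phi=o(\rho(t))$.

*Moreover, if $N\le2$, $p=2$ and $T/\rho\to\lambda\in[0,\infty)$, then $M/\rho\to\lambda+\frac12+\sqrt{\lambda+\frac14}$.*

**Theorem 3 (general absorption).** *Replace $u^p$ in (1.1) by $f(u)$, where $f$ is nondecreasing and locally Lipschitz on $[0,\infty)$ and $f(0)=0$. Let $\ell(s)=1+|\log s|$ if $N=2$, and $\ell=1$ otherwise. For every admissible datum,*
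$$M_\infty=0\iff I(f):=\int_0^1\frac{f(s)}{s^{1+p_c}\,\ell(s)}\,ds=\infty .$$

The case $f(s)=s^p$ is the main theorem of [FS]. As a further example, if $N=2$ and $f(s)=s^2(\log\log\frac1s)^{-\gamma}$ near $0$, the mass vanishes exactly when $\gamma\le1$.

### What is new

To our knowledge, the following are new:

- Theorem 1, which assumes nothing about the datum beyond admissibility;
- the necessary and sufficient condition in Theorem 2;
- Theorem 3.

We claim no novelty for the rate $\rho$ in the special case of compactly supported or power-like data. For $N\ge3$ it agrees with the known whole-space rate, and this special case may overlap with [H1], whose full text we have not been able to consult.

Several ideas are borrowed. The subsolution (2.8) is a variant of one in [FS]. The weighted self-similar setting of Section 6 is that of [EK]. In Section 5, testing with a function of a capacitary potential follows Baras and Pierre [BP], and Lemma 6 is an analogue of the conductance lower bound for percolation on trees [L].

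## 2. Preliminaries

If $N=2$ then $\phi=\log(1+|x|)+O(1)$, and if $N\ge3$ then $\phi\le1$. Hence in all dimensions
$$\phi(x)\le C\big(\phi(y)+h(t)\big)\big(1+|x-y|/\sqrt t\big)\qquad(x,y\in\mathbb R^N,\ t\ge t_0).\tag{2.1}$$
In particular $\phi(\sqrt t\xi)/h(t)\le C(1+|\xi|)$. Also, as $t\to\infty$,
$$\frac{\phi(\sqrt t\,\xi)}{h(t)}\to\psi(\xi)\ \text{ locally uniformly in }D\setminus\{0\},\qquad \phi\ge\frac{h(t)}2\ \text{ on }\Omega\cap\{|x|^2\ge t\}\text{ for large }t.\tag{2.2}$$
Dominated convergence gives $\|K(t)\|_\phi\to1$, $\int K(t)^p\phi\sim\kappa\,a(t)^{1-p}$ and $\|U(t)\|_\phi\sim\rho(t)$.

Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$, with kernel $k(t,x,y)\le G(t,x-y)$. Since $S(t)\phi=\phi$,
$$P_t(y,dx)=k(t,x,y)\frac{\phi(x)}{\phi(y)}\,dx$$
is a probability measure, and $\|S(t)g\|_\phi=\|g\|_\phi$ for $g\ge0$.

We use two known facts about $k$. The first is
$$k(t,x,y)\le C\frac{\phi(y)}{\phi(y)+h(t)}\,t^{-N/2}e^{-c|x-y|^2/t}\qquad(x,y\in\Omega,\ t\ge t_0).\tag{2.3}$$
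For $N\ge2$ see [GS], [Z] and [JSYZ, Theorem 1.2]. For $N=1$ it follows from $k=G(t,x-y)(1-e^{-xy/t})$.

The second is [U, Theorems 1 and 4]. For $N\ge2$ and fixed $L,\varepsilon>0$,
$$k(t,x,y)\sim\phi(x)\phi(y)\,h(t)^{-2}\,G(t,x-y)\qquad(t\to\infty),\tag{2.4}$$
uniformly for $x,y\in\Omega$ with $|x|,|y|\le L\sqrt t$ at distance at least $\varepsilon$ from $\partial\Omega$.

**Lemma 4.** *Let $t\ge t_0$ and $g\ge0$.*

(a) $\|S(t)g\|_\infty\le C\|g\|_\phi/a(t)$.

(b) *$P_t(y,\cdot)$ has density at most $Ct^{-N/2}e^{-c|x-y|^2/t}$. Consequently, for $R,r>0$,*
$$\int_{|x|>R+r}(S(t)g)\,\phi\le\int_{|x|>R}g\phi+Ce^{-cr^2/t}\|g\|_\phi .$$

(c) *$\|k(t-s,\cdot,y)/\phi(y)-K(t)\|_\phi\to0$ as $t\to\infty$, $s/t\to0$ and $|y|/\sqrt t\to0$.*

*Proof.* Parts (a) and (b) follow from (2.1) and (2.3).

For (c), suppose first that $N=1$, or that $y$ stays at distance at least $\varepsilon$ from $\partial\Omega$. In the variable $\xi=x/\sqrt t$, the measures $P_{t-s}(y,dx)$ and $K\phi\,dx$ have densities converging pointwise to $\Gamma\psi$ in $D\setminus\{0\}$. This follows from (2.2) and (2.4), or from the explicit kernel if $N=1$. Both densities are bounded by a fixed Gaussian, so (c) holds in this case.

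In general,
$$\frac{k(t-s,\cdot,y)}{\phi(y)}=\int\frac{k(t-s-t_0,\cdot,z)}{\phi(z)}\,P_{t_0}(y,dz).$$
By (b), the set of $z$ with $\operatorname{dist}(z,\partial\Omega)<\varepsilon$ or $|z-y|>1/\varepsilon$ has $P_{t_0}(y,\cdot)$-measure tending to $0$ with $\varepsilon$, uniformly in $y$. The first case applies to all other $z$. ∎

We use the comparison principle for bounded solutions freely. For any absorption $f$ as in Theorem 3, Duhamel's formula and Tonelli's theorem give, for $s<t$,
$$0\le u(t)\le S(t-s)u(s),\qquad\|S(t-s)u(s)-u(t)\|_\phi=M(s)-M(t)=\int_s^t\!\!\int f(u)\phi .\tag{2.5}$$

Now let $f(u)=u^p$. Comparison with the ODE gives $u\le(\alpha/t)^\alpha$. Hence $-M'\le\alpha M/t$, that is,
$$M(s)\le(t/s)^\alpha M(t)\qquad(0<s<t).\tag{2.6}$$
Together with Lemma 4(a), applied from time $t/2$, this gives
$$\|u(t)\|_\infty\le CM(t)/a(t)\qquad(t\ge2t_0).\tag{2.7}$$
If $w$ is the solution with datum $g$, where $0\le g\le u_0$, then $w\le S(\cdot)g$, and therefore
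$$u(t)\ge w(t)\ge\exp\Big(-\int_0^t\|S(\tau)g\|_\infty^{p-1}d\tau\Big)S(t)g .\tag{2.8}$$
In particular $u>0$ in $\Omega$ for $t>0$.

Finally, let $0\le z\le u(t)$ and $0\le m\le M(t)$. By (2.7), the bound $\|K(t)\|_{L^\infty(\Omega)}\le C/a(t)$ and the mean value theorem,
$$\Big|\int z^p\phi-\kappa\,m^pa^{1-p}\Big|\le\Big(\frac Ma\Big)^{p-1}\big(C\|z-mK(t)\|_\phi+o(M)\big)\qquad(t\to\infty).\tag{2.9}$$

## 3. Proofs of Theorem 3 and Theorem 1(d)

For fixed $s$, Lemma 4(c) and dominated convergence give $\|S(t-s)u(s)-M(s)K(t)\|_\phi\to0$. Using (2.5) and letting $s\to\infty$, we get
$$\|u(t)-M_\infty K(t)\|_\phi\to0.\tag{3.1}$$

For $0<b\le1$ put $J(b)=\int_{t_0}^\infty a(t)f(b/a(t))\,dt$. On $[t_0,\infty)$ we have $ta'/a\asymp1$ and $t\asymp a^{2/d}/\ell(a)$. The substitution $s=b/a(t)$ therefore gives
$$J(b)\asymp b^{p_c}\int_0^{b/a(t_0)}\frac{f(s)}{s^{1+p_c}\,\ell(s/b)}\,ds .$$
Since $\ell(s)/\ell(b)\le\ell(s/b)\le\ell(s)\ell(b)$, the integral $J(b)$ is finite if and only if $I(f)$ is. In that case $J(b)\le Cb^{p_c}\ell(b)\le Cb^{1+1/d}$.

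*Suppose $M_\infty>0$.* Let $\Omega_t=\Omega\cap\{\sqrt t<|x|<2\sqrt t\}$. There is $b\in(0,1]$ such that, for large $t$, $M_\infty K\ge2b/a(t)$ on $\Omega_t$. Also $\int_{\Omega_t}\phi\ge ca(t)$. By (3.1) and Chebyshev's inequality, the part of $\Omega_t$ where $u<b/a(t)$ has $\phi\,dx$-measure $o(a(t))$. Hence, for large $t$,
$$\int f(u(t))\phi\ge c\,a(t)f(b/a(t)).$$
By (2.5), $J(b)<\infty$, and so $I(f)<\infty$.

*Suppose $I(f)<\infty$.* Choose $R$ with $g=u_0\mathbf 1_{|x|\le R}\not\equiv0$. For $\varepsilon\in(0,1)$, let $u^\varepsilon\le u$ be the solution with datum $\varepsilon g$. Since $f(s)\le Cs$ on $[0,\|u_0\|_\infty]$, we have $\|u^\varepsilon(t_0)\|_\phi\ge c\varepsilon$. By (2.3), $u^\varepsilon\le C_1\varepsilon\,a(t)^{-1}e^{-c|x|^2/t}$ for $t\ge t_0$. So for small $\varepsilon$,
$$\int_{t_0}^\infty\!\!\int f(u^\varepsilon)\phi\le C\int_{\mathbb R^N}J\big(C_1\varepsilon e^{-c|\xi|^2}\big)(1+|\xi|)\,d\xi\le C\varepsilon^{1+1/d}.$$
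Thus $M_\infty\ge c\varepsilon-C\varepsilon^{1+1/d}>0$ for small $\varepsilon$. This proves Theorem 3. ∎

If $f(u)=u^p$ with $p>p_c$, then $M_\infty>0$. By (2.9) and (3.1), $-M'\sim\kappa M_\infty^pa^{1-p}$. Integration gives Theorem 1(d). ∎

## 4. The critical exponent

Let $p=p_c$. Then $a^{1-p}\le1/t$, and a direct computation gives
$$(\rho^{1-p})'=(p-1)\,\kappa\,a^{1-p}.\tag{4.1}$$
By Theorem 3, $M\to0$. By (2.7), $-M'\le CM^pa^{1-p}$, so $-M'/M=o(1/t)$. Consequently, for large $t$ and each fixed $\delta>0$,
$$M(t)\ge c\rho(t),\qquad M(\delta t)\sim M(t).\tag{4.2}$$

The next lemma has an error that is small relative to the vanishing mass, which (3.1) does not provide.

**Lemma 5.** *For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that the following holds for all large $t$. Let $w$ be the solution with datum $u_0\mathbf 1_{|x|^2>\delta t}$. Put $z=u-w$ and $m=\|z(t)\|_\phi=M(t)-\|w(t)\|_\phi$. Then*
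$$\|z(t)-mK(t)\|_\phi\le5\varepsilon M(t).$$

*Proof.* Put $s=\delta t$. We have $0\le z\le u$, the function $z$ is a subsolution of the heat equation, and $z(0)$ is supported in $|x|\le\sqrt s$.

Let $n$ be the largest integer with $16^{-n}s\ge t_0$. Put $s_j=16^{-j}s$ for $0\le j\le n$, and $s_{n+1}=0$. Then $t_0\le s_j-s_{j+1}\le s_j$. By (2.6),
$$\|z(s_{j+1})\|_\phi\le M(s_{j+1})\le C\,16^{\alpha j}M(s).$$
For $j=n$ we used $M(0)\le CM(16t_0)\le CM(s_n)$, with $C$ depending on $u$.

Apply Lemma 4(b) on each interval $[s_{j+1},s_j]$ with $r=L2^{-j}\sqrt s$, and add the resulting inequalities. This gives
$$\int_{|x|>(1+2L)\sqrt s}z(s)\phi\le CM(s)\sum_{j\ge0}16^{\alpha j}e^{-cL^24^j}\le\varepsilon M(s),$$
for a large $L$ independent of $\delta$ and $t$.

Now choose $\delta$ so small that the norm in Lemma 4(c) is at most $\varepsilon$ for $s=\delta t$, $|y|\le(1+2L)\sqrt{\delta t}$ and large $t$. For all other $y$ this norm is at most $3$. Integrating against $z(s,y)\phi(y)\,dy$, we get
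$$\big\|S(t-s)z(s)-\|z(s)\|_\phi K(t)\big\|_\phi\le4\varepsilon M(s).$$
Since $\|w(\cdot)\|_\phi$ is nonincreasing,
$$\|S(t-s)z(s)-z(t)\|_\phi=\|z(s)\|_\phi-m\le M(s)-M(t).$$
The right side is $o(M(t))$ by (4.2), and the lemma follows. ∎

### Proof that (i) implies (ii) and (iii) for $p=p_c$

Under (i), $\|w(t)\|_\phi\le T(\delta t)=o(\rho(t))=o(M(t))$. Since $\varepsilon$ is arbitrary, Lemma 5 gives $\|u(t)-M(t)K(t)\|_\phi=o(M(t))$. By (2.9), $(M^{1-p})'\sim(p-1)\kappa a^{1-p}$. Comparing with (4.1) gives (ii), and then (iii). ∎

### Proof of Theorem 1(b)

*Step 1: an approximate differential equation.* Fix $\varepsilon>0$ and take $\delta,w,z,m$ from Lemma 5. Let $g=u_0\mathbf 1_{|x|^2>\delta t}$. By (2.2), $h(t)\|g\|_1\le C_\delta T(\delta t)\to0$. Since $N\le2$,
$$\int_0^t\|S(\tau)g\|_\infty\,d\tau\le\int_0^1\min\{\|u_0\|_\infty,\tau^{-N/2}\|g\|_1\}\,d\tau+2h(t)\|g\|_1\to0 .$$
By (2.8), $\|w(t)\|_\phi=(1-o(1))T(\delta t)$. Therefore
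$$T(t)\le T(\delta t)\le(1+o(1))M(t),\qquad m=M(t)-T(\delta t)+o(M(t)).\tag{4.3}$$
Also, at time $t$,
$$0\le\int(u^2-z^2)\phi\le2\|w(t)\|_\infty M\le2t^{-N/2}\|g\|_1M .$$
Combining these facts with Lemma 5 and (2.9), we obtain for large $t$
$$\Big|M'+\frac\kappa a(M-T)_+^2\Big|\le C\varepsilon\frac{M^2}a+\beta M,\tag{4.4}$$
where $C$ does not depend on $\varepsilon$ and
$$\beta(t)=Ct^{-N/2}\int_{|x|^2>\delta t}u_0\,dx+C\,\frac{T(\delta t)-T(t)}t .$$

The function $\beta$ is integrable at infinity. For the first term, use Fubini's theorem and the bound $\int_1^{|x|^2/\delta}t^{-N/2}dt\le C_\delta\phi(x)$ for large $|x|$. The integral of the second term is at most $CM(0)\log(1/\delta)$.

*Step 2: comparison with $y$.* Since $T$ is continuous and nonincreasing and $y(t_0)\ge T(t_0)$, we have $y\ge T$. Also $y>0$, since $y'\ge-\kappa y^2/a$.

At a fixed time, put $H(X)=(X-T)_+^2/X$ for $X>0$. If $X_2\ge X_1\ge T$, then
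$$H(X_2)-H(X_1)=\int_{X_1}^{X_2}\Big(1-\frac{T^2}{X^2}\Big)dX\ge\frac{(X_2-X_1)^2}{X_2}.\tag{4.5}$$
By (4.4), the function $r=\log(M/y)$ satisfies
$$\Big|r'-\frac\kappa a\big(H(y)-H(M)\big)\Big|\le C\varepsilon\frac Ma+\beta .$$

Fix $\eta>0$. There are two cases.

- If $r\ge\eta$, then (4.5) gives $H(M)-H(y)\ge(1-e^{-\eta})^2M$.
- If $r\le-\eta$ and $t$ is large, then $X_1=\max\{M,T\}\le e^{-\eta/2}y$ by (4.3). Since $H(X_1)=H(M)$, (4.5) gives $H(y)-H(M)\ge(1-e^{-\eta/2})^2M$.

Choose $\varepsilon$ small in terms of $\eta$. Then, for large $t$,
$$|r|'\le-c_\eta M/a+\beta\qquad\text{wherever }|r|\ge\eta .$$
By (4.1) and (4.2), $\int^\infty M/a=\infty$. So $|r(t_1)|\le\eta$ for arbitrarily large times $t_1$. After such a time, $|r|\le\eta+\int_{t_1}^\infty\beta$. Hence $\limsup|r|\le\eta$, and $M\sim y$. ∎

### Proof of the last assertion of Theorem 2

Put $Y=y/\rho$ and $\sigma=\log(1/\rho)$. By (4.1),
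$$\frac{dY}{d\sigma}=Y-(Y-T/\rho)_+^2 .$$
By (4.2) and Theorem 1(b), $Y\ge c>0$. Let $Y_*=\lambda+\frac12+\sqrt{\lambda+\frac14}$. The function $Y-(Y-\lambda)_+^2$ is positive on $(0,Y_*)$ and negative on $(Y_*,\infty)$. So for each $\eta>0$ and large $\sigma$, $dY/d\sigma\ge c_\eta>0$ when $Y\le Y_*-\eta$, and $dY/d\sigma\le-c_\eta$ when $Y\ge Y_*+\eta$. Hence $Y\to Y_*$. ∎

## 5. Proof of Theorem 1(c)

The lower bound rests on an inequality valid for all $N$ and $p$.

**Lemma 6.** *If $\vartheta\ge0$ is bounded and $g=\vartheta u_0$, then*
$$\|g\|_\phi^p\le M(t)^{p-1}\Big(\int\vartheta^pu_0\phi+(p-1)\int_0^t\!\!\int(S(s)g)^p\phi\,dx\,ds\Big).$$

*Proof.* Let $v=S(\cdot)g$ and $W=v^pu^{1-p}$. By (2.8), $v\le C_tu$ on $[0,t]$. So $W$ is bounded, vanishes on $\partial\Omega$, and has initial value $\vartheta^pu_0$.

The map $(v,u)\mapsto v^pu^{1-p}$ is convex, so $W_s-\Delta W\le(p-1)v^p$. By comparison with Duhamel's formula, $\|W(t)\|_\phi$ is at most the bracket in the statement. Hölder's inequality gives $\|g\|_\phi^p=\|v(t)\|_\phi^p\le M(t)^{p-1}\|W(t)\|_\phi$. ∎

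Now let $N\ge3$ and $p=1+2/N$. Put $q=p/(p-1)=1+\alpha$, and write $\Lambda=\Lambda(t)$.

*Step 1: the minimizer.* The measure $u_0\,dx$ is finite. The functional $E_t$ is convex, continuous and coercive on the nonnegative cone of $L^p(u_0\,dx)$, so the minimum is attained. Let $\theta$ be a minimizer multiplied by $\Lambda$. Put
$$g=\theta u_0,\qquad v(s)=e^{s\Delta}g,\qquad\zeta(s)=(p-1)\int_s^te^{(\sigma-s)\Delta}v(\sigma)^{p-1}\,d\sigma .$$
Then $\int g=E_t(\theta)=\Lambda$.

The inequality $E_t(\vartheta)\ge\Lambda^{1-p}(\int\vartheta u_0)^p$ holds for all $\vartheta\ge0$, with equality at $\theta$. Differentiating in nonnegative directions gives $\theta^{p-1}+\zeta(0)\ge1$ almost everywhere for $u_0\,dx$. Since
$$\int\big(\theta^{p-1}+\zeta(0)\big)g=E_t(\theta)=\int g,$$
equality holds where $\theta>0$. Thus
$$\theta=(1-\zeta(0))_+^\alpha\le1 .\tag{5.1}$$

Fix a large $R$ and put $m=\int_{|x|\le R}g$. For $s\ge R^2$ and $|x|\le\sqrt s$ we have $v(s,x)\ge cms^{-N/2}$. Therefore
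$$m^p\log(t/R^2)\le C\Lambda\le C\|u_0\|_1 .\tag{5.2}$$
So $m\to0$ as $t\to\infty$. Since $\Lambda\le m+\int_{|x|>R}u_0$ and $R$ is arbitrary, $\Lambda\to0$.

*Step 2: the lower bound.* We apply Lemma 6 with $\vartheta=m/M(0)+\theta\mathbf 1_{|x|>R}$. Since $\phi\le1$,
$$\|\vartheta u_0\|_\phi\ge\Lambda\inf_{|x|>R}\phi .$$
We have $\vartheta\le\theta+m/M(0)$ and $S(s)(\vartheta u_0)\le v(s)+\mathcal E(s)$, where
$$\mathcal E(s)=\frac{m\,S(s)u_0}{M(0)}\quad(s<1),\qquad\mathcal E(s)=\Big|\frac{m\,S(s)u_0}{M(0)}-e^{s\Delta}(g\mathbf 1_{|x|\le R})\Big|\quad(s\ge1).$$

For $s\ge1$ we have $\|\mathcal E(s)\|_\infty\le Cms^{-N/2}$. Moreover $\|\mathcal E(s)\|_\phi\le m\,\omega(s)$, where $\omega$ is bounded, independent of $t$, and tends to $0$ at infinity. Indeed $K=G$ for $N\ge3$, so the first term is close to $mG(s,\cdot)$ by Lemma 4(c). The second term is within $CmR/\sqrt s$ of $mG(s,\cdot)$ in $L^1$. By (5.2),
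$$m^p+\int_0^t\!\!\int\mathcal E^p\phi\le Cm^p\Big(1+\int_1^t\omega(s)\frac{ds}s\Big)=o(\Lambda).$$
By Minkowski's inequality, the bracket in Lemma 6 is at most $(1+o(1))\Lambda$. Letting $t\to\infty$ and then $R\to\infty$ gives $\liminf M/\Lambda\ge1$.

*Step 3: a gradient estimate.* Let $b(\sigma)=\|v(\sigma)^{p-1}\|_{L^q(\mathbb R^N)}$ for $\sigma<t$, and $b(\sigma)=0$ otherwise. Since $\|v(\sigma)\|_\infty^{p-1}\le\Lambda^{p-1}/\sigma$, interpolation and the substitution $\sigma=\mu s$ give
$$\|\nabla\zeta(s)\|_{2q}\le C\int_s^t\frac{\|v(\sigma)^{p-1}\|_{2q}}{\sqrt{\sigma-s}}\,d\sigma\le C\Lambda^{\frac{p-1}2}\int_1^\infty\frac{b(\mu s)^{1/2}}{\sqrt{\mu(\mu-1)}}\,d\mu .$$
The $L^{2q}(ds)$ norm of $b(\mu s)^{1/2}$ is $\mu^{-1/(2q)}\|b\|_q^{1/2}$. So Minkowski's inequality gives, with norms on $(0,t)\times\mathbb R^N$,
$$\big\||\nabla\zeta|^2\big\|_{L^q}\le C\Lambda^{p-1}\|v^{p-1}\|_{L^q}.\tag{5.3}$$

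*Step 4: the upper bound.* Fix $\varepsilon>0$. Mollifying $z\mapsto(1-(1+\varepsilon)z)_+$ with a narrow even kernel gives a smooth function $\chi\ge0$ with
$$\chi(0)=1,\qquad\chi(z)\le(1-z)_+\ \ (z\ge0),\qquad|\chi'|\le1+\varepsilon,\qquad|\chi''|\le C_\varepsilon .$$
Like every nonnegative function on $\mathbb R$ with bounded second derivative, it satisfies $\chi'^2\le2\|\chi''\|_\infty\chi$.

Put $\Psi=\chi(\zeta)^q$. Then $\Psi(t)=1$, and $u_0\Psi(0)\le\theta^pu_0$ by (5.1). Since $(\partial_s+\Delta)\zeta=-(p-1)v^{p-1}$,
$$(\partial_s+\Delta)\Psi\le p\,\Psi^{1/p}B,\qquad B=(1+\varepsilon)v^{p-1}+C_\varepsilon|\nabla\zeta|^2 .$$

Let $\bar u\ge u$ be the solution in $\mathbb R^N$ with datum $u_0$. It is integrable, and $\Psi$, $\nabla\Psi$ and $(\partial_s+\Delta)\Psi$ are bounded. So we may test its equation with $\Psi$. Using Young's inequality $pBX-X^p\le(p-1)B^q$ with $X=\bar u\Psi^{1/p}$, we get
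$$M(t)\le\int\bar u(t)=\int u_0\Psi(0)+\int_0^t\!\!\int\big(\bar u\,(\partial_s+\Delta)\Psi-\bar u^p\Psi\big)\le\int\theta^pu_0+(p-1)\int_0^t\!\!\int B^q .$$
By (5.3), the right side is at most $(1+\varepsilon+C_\varepsilon\Lambda^{p-1})^qE_t(\theta)$. Since $E_t(\theta)=\Lambda\to0$ and $\varepsilon$ is arbitrary, $\limsup M/\Lambda\le1$. ∎

## 6. Subcritical exponents

Let $p<p_c$, that is, $\alpha>d/2$.

**Lemma 7.** *If the datum is supported in $|x-x_0|\le R$, then*
$$u(t,x)\le C(p)\,t^{-\alpha}\exp\Big(-\frac{(|x-x_0|-R-\sqrt t)_+^2}{4t}\Big).$$

*Proof.* By comparison it suffices to treat the solution in $\mathbb R^N$, with $x_0=0$. Fix $t$ and a unit vector $e$. If $b^{p-1}=2\alpha(2\alpha+1)$, then $b(x\cdot e-R)^{-2\alpha}$ is a stationary solution in $x\cdot e>R$, and it dominates $u$ there. So $u\le bt^{-\alpha}$ at all times on the hyperplane $x\cdot e=R+\sqrt t$.

Beyond this hyperplane, compare $u(\tau,x)$ with the caloric function $bt^{-\alpha}\exp\big(\mu^2\tau-\mu(x\cdot e-R-\sqrt t)\big)$, where $\mu\ge0$. For $|x|>R+\sqrt t$, take $\tau=t$, $e=x/|x|$ and $\mu=(|x|-R-\sqrt t)/(2t)$. For other $x$, use $u\le(\alpha/t)^\alpha$. ∎

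### Proof of Theorem 1(a)

Only cubes meeting $\Omega$ matter. By (2.2), they satisfy $\int_Q\phi\ge ca(t)$ for large $t$.

*Upper bound.* Let $u_Q$ be the solution with datum $u_0\mathbf 1_Q$. A sum of nonnegative solutions is a supersolution, so $M(t)\le\sum_Q\|u_Q(t)\|_\phi$. Clearly $\|u_Q(t)\|_\phi\le\int_Qu_0\phi$. Lemma 7 and (2.1), averaged over $y\in Q$, also give
$$\|u_Q(t)\|_\phi\le Ct^{-\alpha}\Big(\int_Q\phi+a(t)\Big)\le Ct^{-\alpha}\int_Q\phi .$$

*Lower bound.* On each cube, multiply $u_0$ by a constant in $[0,1]$ to obtain $g\le u_0$ with
$$\int_Qg\phi=\min\Big\{\int_Qu_0\phi,\ t^{-\alpha}\int_Q\phi\Big\}.$$
Write $g=g_1+g_2$, where $g_1$ is the part on the cubes that have $0$ as a vertex. Then $\|g_1\|_\phi\le Ct^{-\alpha}a(t)$. On every other cube, $\sup_Q\phi\le C\inf_Q\phi$ by (2.1) and (2.2), so $\int_Qg_2\le Ct^{N/2-\alpha}$. By Lemma 4(a) and $k\le G$, for $t_0\le\tau\le t$,
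$$\|S(\tau)g\|_\infty\le Ct^{-\alpha}\Big(\frac{a(t)}{a(\tau)}+\Big(\frac t\tau\Big)^{N/2}\Big)\le Ct^{-\alpha}\frac{a(t)}{a(\tau)} .$$
Since $d(p-1)/2<1$, we have $\int_{t_0}^ta^{1-p}\le Ct\,a(t)^{1-p}$. Hence
$$\int_0^t\|S(\tau)g\|_\infty^{p-1}d\tau\le t_0\|u_0\|_\infty^{p-1}+C .$$
Now (2.8) gives $M(t)\ge c\|g\|_\phi$. ∎

### The profile, and the proof that (i) implies (ii) and (iii)

Put $s=\log t$ and $v(s,\xi)=t^\alpha u(t,\sqrt t\xi)$. In $e^{-s/2}\Omega\subset D$ this function solves
$$v_s=\mathcal Lv+\alpha v-v^p,\qquad\mathcal L=\Delta+\tfrac12\xi\cdot\nabla=e^{-|\xi|^2/4}\operatorname{div}\big(e^{|\xi|^2/4}\nabla\big).\tag{6.1}$$
Any two nonnegative stationary solutions satisfy
$$\operatorname{div}\big(e^{|\xi|^2/4}(F_1\nabla F_2-F_2\nabla F_1)\big)=e^{|\xi|^2/4}F_1F_2\,(F_2^{p-1}-F_1^{p-1}).\tag{6.2}$$

*Step 1: an upper barrier.* Let $Z=Ae^{-|\xi|^2/6}$. Then $\mathcal LZ=-(|\xi|^2/18+N/3)Z$, so $Z$ is a supersolution of (6.1) if $A^{p-1}\ge\alpha e^3$. Enlarge $A$ so that also $Z\ge C(p)e^{-(|\xi|-2)_+^2/4}$, with $C(p)$ from Lemma 7.

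Let $V$ solve (6.1) in $D$ with $V(0)=Z$, and with the Dirichlet condition if $N=1$. Then $V(s)$ decreases to a stationary solution $F$, with $0\le F\le Z$. If $\tilde u$ solves (1.1) with a datum supported in $|x|^2\le\tau$, then Lemma 7 at time $\tau$ and comparison give
$$t^\alpha\tilde u(t,\sqrt t\xi)\le V\big(\log(t/\tau),\xi\big)\qquad(t\ge\tau).\tag{6.3}$$

*Step 2: lower barriers.* We have $-\mathcal L\Gamma=\frac d2\Gamma$. Also $\Gamma$ is a limit of functions in $C_c^\infty(D\setminus\{0\})$ in the norm of $H^1(e^{|\xi|^2/4}d\xi)$. This holds because a point has zero capacity if $N\ge2$, and because $\Gamma(0)=0$ if $N=1$. So for large $n$, the principal Dirichlet eigenvalue of $-\mathcal L$ on $D_n=D\cap\{1/n<|\xi|<n\}$ is less than $\alpha$.

Let $e_n>0$ be the corresponding eigenfunction. For small $\varepsilon>0$, $\varepsilon e_n$ is a subsolution of (6.1). The Dirichlet solution on $D_n$ starting from it increases to a positive stationary solution $F_n$. The limits for different $\varepsilon$ are ordered, so they coincide by (6.2). Consequently, every solution $w$ of (6.1) that is continuous and positive on some $[s_1,\infty)\times\overline{D_n}$ satisfies
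$$\liminf_{s\to\infty}w(s,\xi)\ge F_n(\xi)\qquad(\xi\in D_n).\tag{6.4}$$

*Step 3: the barriers meet.* Applying (6.4) to $F_{n+1}$ and to $V$, we see that $F_n$ increases to a limit $F_*$ with $0<F_*\le F$. This limit is a bounded stationary solution in $D\setminus\{0\}$. If $N\ge2$, the singularity at $0$ is removable. If $N=1$, the ODE shows that $F_*$ is $C^2$ up to $0$, and $F_*(0)=F(0)=0$.

Interior estimates on balls of radius $1/|\xi|$ give $|\nabla F|+|\nabla F_*|\le C|\xi|e^{-|\xi|^2/6}$ for large $|\xi|$. Integrate (6.2) for $F_*$ and $F$ over $D\cap\{|\xi|<r\}$. The boundary term is $O(r^Ne^{-r^2/12})$, so $F_*=F$.

Thus $F$ solves (1.2). Any other solution of (1.2) dominates $F_*$ by (6.4), and equals it by the same argument. Applying (6.4) to $v$ gives
$$\liminf_{s\to\infty}v(s,\xi)\ge F(\xi)\qquad(\xi\in D\setminus\{0\}).$$
By dominated convergence,
$$\|(U(t)-u(t))_+\|_\phi=o(\rho(t)).\tag{6.5}$$

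*Step 4: conclusion.* Assume (i), and fix $\delta\in(0,1)$. Split $u_0$ at $|x|^2=\delta t$, and apply (6.3) to the solution with the inner part as datum. This gives
$$M(t)\le t^{-\alpha}a(t)\int_DV\big(\log\tfrac1\delta,\xi\big)\frac{\phi(\sqrt t\xi)}{h(t)}\,d\xi+T(\delta t).$$
Here $T(\delta t)=o(\rho(\delta t))=o(\rho(t))$. Letting $t\to\infty$ and then $\delta\to0$ gives $\limsup M/\rho\le1$. Since
$$\|u-U\|_\phi=M-\|U\|_\phi+2\|(U-u)_+\|_\phi,$$
(6.5) yields (iii), and hence (ii). ∎

## 7. End of the proof of Theorem 2

Let $1<p\le p_c$. Sections 4 and 6 show that (i) implies (ii) and (iii).

Let $u^0\le u$ be the solution with a nontrivial compactly supported datum below $u_0$. That datum satisfies (i), so $\|u^0(t)\|_\phi\sim\rho(t)$. This proves $\liminf M/\rho\ge1$.

If (ii) holds, then $\|u-u^0\|_\phi=M-\|u^0\|_\phi=o(\rho)$. So (iii) for $u^0$ gives (iii) for $u$.

It remains to prove that (iii) implies (i). Suppose that (iii) holds, but $T(t_j)\ge\eta\rho(t_j)$ for some $\eta>0$ and some sequence $t_j\to\infty$. Put
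$$g_j=\frac{\eta\rho(t_j)}{T(t_j)}\,u_0\mathbf 1_{|x|^2>t_j}\le u_0 .$$
Then $\|g_j\|_\phi=\eta\rho(t_j)$, and $\|g_j\|_1\le C\rho(t_j)/h(t_j)$ by (2.2). We claim that
$$\int_0^{t_j}\|S(\tau)g_j\|_\infty^{p-1}\,d\tau\le C .\tag{7.1}$$
Indeed, $\|S(\tau)g_j\|_\infty\le\min\{\|u_0\|_\infty,\tau^{-N/2}\|g_j\|_1\}$, and there are two cases.

- If $p<p_c$ or $N=1$, then $N(p-1)<2$. The integral is at most $Ct_j\big(\rho(t_j)/a(t_j)\big)^{p-1}$, which is bounded.
- If $p=p_c$ and $N\ge2$, the integral is at most $\|u_0\|_\infty^{p-1}+C\big(\rho(t_j)/h(t_j)\big)^{2/N}\log t_j$, which is also bounded.

By (2.8) and (7.1), $u(\delta t_j)\ge c_0S(\delta t_j)g_j$, with $c_0>0$ independent of $j$ and of $\delta\in(0,1)$. By Lemma 4(b), for small $\delta$ and large $j$, at least half of the $\phi$-mass of $S(\delta t_j)g_j$ lies in $|x|>\sqrt{t_j}/2$. Using (iii) and the Gaussian decay of $U$, we obtain
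$$\tfrac12c_0\eta\,\rho(t_j)\le\int_{|x|>\sqrt{t_j}/2}u(\delta t_j)\,\phi\le\rho(\delta t_j)\big(Ce^{-c/\delta}+o(1)\big).$$
Now $\rho(\delta t)/\rho(t)\to\delta^{d/2-\alpha}$. Letting $j\to\infty$ gives $\frac12c_0\eta\le C\delta^{d/2-\alpha}e^{-c/\delta}$, which is false for small $\delta$. ∎
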